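\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}

\title{From Bounded Ambiguity to Subquadratic Regular Expression Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string of length $n$ can be parsed against a regular expression of length $m$ in $O(nm)$ time, and a polynomial improvement would refute the orthogonal vectors hypothesis. The expressions behind this lower bound are highly ambiguous. We show that bounded ambiguity gives truly subquadratic algorithms for two classes of expressions that are otherwise hard. If every string has $O(1)$ parses and every parse uses at most $k$ distinct positions of the expression, we can parse in $\Ot(nk^4m^{5/6}+m^{O(1)})$ time. We also obtain a polynomial speedup for tokenizing expressions $(S_1|\cdots|S_M)^*$ of bounded ambiguity, where each $S_i$ is a sequence of character classes or a short star-free expression. The second technique extends, with a smaller speedup, to finding short matches of any expression of bounded depth and bounded ambiguity. Both algorithms use a small random sample of the automaton to rule out most of the rest.
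\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings by means of concatenation, union (\texttt{|}), and Kleene star (\texttt{*}). They are used both to recognize strings and to take them apart, for instance when a text is split into tokens or fields are extracted from a log file.

Given a regular expression $R$ and a string $Q$, the \emph{regular expression parsing problem} asks whether $Q$ matches $R$ and, if it does, for a \emph{parse}: a map from the characters of $Q$ to the characters of $R$ that match them. The expression is \emph{$a$-ambiguous} if no string has more than $a$ parses, and \emph{unambiguous} if this holds with $a=1$~\cite{BEGO1971}. For example, \texttt{(a|b)*a} is unambiguous, whereas \texttt{ab} has two parses for \texttt{(a|ab)b*}. Unambiguous expressions are exactly those for which the output of the parsing problem is always uniquely defined.

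Let $n$ and $m$ be the lengths of $Q$ and $R$, and let $\mu=\min(n,m)$. Thompson's algorithm~\cite{Thompson1968} decides matching in $O(nm)$ time, and Bille and G{\o}rtz~\cite{BG2018} showed how to parse in the same time and linear space. Tabulation saves logarithmic factors~\cite{Myers1992,BT2009}. The most recent bound for matching is $O(nm\log\log n/\log^2n+n)$ for $m\le n^{1-\varepsilon}$~\cite{BG2026}. An $O((nm)^{1-\varepsilon})$ bound would refute the orthogonal vectors hypothesis (OVH)~\cite{BI2016}, even for an iterated union of sequences of character classes~\cite{BGL2017}. For that special case Schepper~\cite{Schepper2020} obtained time $nm/2^{\Omega(\sqrt{\log\mu})}$. For general expressions, saving a factor $\log^{7+\varepsilon}n$ would already give new algorithms for formula satisfiability~\cite{AB2018}.

These lower bounds do not apply to unambiguous expressions. Near-linear time is known for the smaller class of deterministic expressions~\cite{GM2017}. However, an unambiguous automaton may have $\Omega(m)$ active states whether it is run forwards or backwards. Chistikov, Pi{\'o}rkowski, Rino, and van der Merwe~\cite{CPRM2026} give an $O(nm)$ bound for unambiguous automata with $m$ states and leave a matching lower bound open. They prove conditional hardness when only the input string is promised to have at most one accepting run. We ask whether bounded ambiguity on \emph{all} strings can be used to break the $nm$ barrier.

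\subsection{Results}
Throughout, $a$ is a constant and $\Ot(\cdot)$ hides factors polylogarithmic in $n+m$. The algorithms are randomized and run on a word RAM. A reported parse is always valid. With high probability, no match is missed and the time bound holds.

The \emph{footprint} of $R$ is the largest number of distinct character occurrences of $R$ used by a single parse. For instance, a union of any number of expressions of length at most $k$ has footprint at most $k$. Stars are allowed, so the strings may be arbitrarily long.

\begin{theorem}\label{thm:footprint}
Let $R$ be an $a$-ambiguous regular expression of length $m$ and footprint $k$. A string of length $n$ can be parsed for $R$ in $\Ot(nk^4m^{5/6}+m^{O(a)})$ time. Moreover, there are constants $c,\varepsilon>0$, depending only on $a$, such that $\Ot(nm/\mu^\varepsilon)$ time suffices if $R$ is a union of expressions of length at most $\mu^c$.
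\end{theorem}

The exponent $5/6$ does not depend on $a$. Without the bound on ambiguity, the theorem would refute OVH. To see this, write a list of $d$-dimensional Boolean vectors into $Q$, delimited by \texttt{\#}. For each vector $y$ of a second list, take the expression $\Sigma^*\texttt{\#}C_y\texttt{\#}\Sigma^*$, where $C_y$ has length $O(d)$ and matches the vectors orthogonal to $y$. The union of these has footprint $O(d)$, and splitting it into polynomially small groups removes the additive term.

Our second result allows a star around the whole expression. A \emph{class string} is a concatenation of unions of single characters, such as \texttt{(a|b)c(a|c|d)}.

\begin{theorem}\label{thm:tokens}
There are constants $c,\varepsilon>0$, depending only on $a$, with the following property. Let $R=(S_1|\cdots|S_M)^*$ be $a$-ambiguous, where each $S_i$ is a class string of any length or a star-free expression of length at most $2^{c\sqrt{\log\mu}}$. Then a string of length $n$ can be parsed for $R$ in $\Ot(nm/\mu^\varepsilon)$ time.
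\end{theorem}

In particular, the hard type of~\cite{BGL2017,Schepper2020} mentioned above becomes truly subquadratic under bounded ambiguity, with no further restriction. The same technique applies to all expressions of bounded \emph{depth}, that is, bounded height of the parse tree when unions and concatenations may have any number of children.

\begin{theorem}\label{thm:depth}
Let $R$ be $a$-ambiguous and of constant depth $d$, and let $h\ge\max(2,\log\mu)$. We can find and parse all substrings of $Q$ of length at most $h$ that match $R$ in time $\Ot\bigl(nm\,h^{O(1)}/\mu^{1/(C\log h)^d}\bigr)$, where $C$ depends only on $a$.
\end{theorem}

For polylogarithmic $h$ the speedup is $\mu^{1/O(\log\log\mu)^d}$, which is superpolylogarithmic but not polynomial. We do not obtain a subquadratic algorithm for all unambiguous expressions, and that problem remains open.

\subsection{Techniques}
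Bounded ambiguity provides many tuples of $a+1$ automata that accept no common string. Call a tuple of their states \emph{separated} if no single string leads to all of them. The start states are not separated, the accepting states are, and paths that read the same characters never become separated. Eliminating candidates through such conflicts goes back to Vishkin's duels~\cite{Vishkin1985} and Yannakakis' protocol for unambiguous certificates~\cite{Yannakakis1991}. The difficulty here is that a sampled path usually dies for reasons that say nothing about the others. We therefore replace paths by \emph{flows}, which may jump between states as long as their average separation from other states is preserved. Such flows cannot all reach acceptance. By duality we get a potential on the states that rarely increases along matching paths, yet must increase along an accepting one.

For Theorem~\ref{thm:footprint} (Section~\ref{sec:footprint}) the flows are nonnegative and the potential comes from a linear program over an adaptively refined partition of $Q$. We solve the program on a sample, as in Clarkson's algorithm~\cite{Clarkson1995}, and use the margin argument of Schapire et al.~\cite{SFBL1998} to show that the solution generalizes. The accepting path then stands out on many intervals of $Q$, so probing a few random intervals exposes it.

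For Theorems~\ref{thm:tokens} and~\ref{thm:depth} (Sections~\ref{sec:listing} and~\ref{sec:short}) the matches are too short for probing. We instead use signed flows and least squares, which makes the increases small in Euclidean norm. The exceptions can then be found by grouping and fast matrix multiplication, as in~\cite{Valiant2015,AWY2015}. Signed flows need an exactly conserved version of separation. We obtain one by binary search, following the low-degree refutations of the induction principle~\cite{BP1998}. The duality in this part is an approximate form of algebraic interpolation~\cite{PS1998}.

\section{Preliminaries}

\paragraph*{Strings and Regular Expressions}
We write $Q[i,j]$ for the substring from position $i$ to position $j$, and assume $n\ge1$. Regular expressions are built from characters and $\epsilon$, so every subexpression matches some string. The length of an expression is the number of nodes in its parse tree.

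\paragraph*{Position Automata}
The \emph{position automaton}~\cite{Glushkov1961} of $R$ has a start state and one state for each character occurrence in $R$. It has no $\epsilon$-transitions, every state lies on an accepting path, and the accepting paths matching a string correspond bijectively to its parses. A \emph{component} is a strongly connected component of this automaton. If $R$ has footprint $k$, then an accepting path visits at most $k$ components besides the start state. Each component has at most $k$ states, since one accepting path can tour all of it.

\paragraph*{Separation}
Put $q=a+1$. For states $u_1,\ldots,u_q$ of automata $A_1,\ldots,A_q$, let $\sep(u_1,\ldots,u_q)=0$ if some string leads from the start state of $A_p$ to $u_p$ for every $p$, and let it be $1$ otherwise. We compute $\sep$ by a search of the product automaton. If there are paths from $u_p$ to $v_p$, for $p=1,\ldots,q$, that all match the same string, then
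\begin{equation}\label{eq:monotone}
\sep(v_1,\ldots,v_q)\le\sep(u_1,\ldots,u_q).
\end{equation}

\paragraph*{Matrix Multiplication}
An $N\times N^{0.1}$ matrix can be multiplied by an $N^{0.1}\times N$ matrix with $N^2\log^{O(1)}N$ field operations~\cite{Coppersmith1982,Williams2018}. By cutting into blocks and working modulo a large enough prime, we can thus multiply an $N\times D$ and a $D\times M$ integer matrix with $O(\log(n+m))$-bit entries in time
\begin{equation}\label{eq:mm}
\Ot\bigl(NM+(N+M)D^{O(1)}\bigr).
\end{equation}

\section{Parsing with a Small Footprint}\label{sec:footprint}
Let $A$ be the position automaton of $R$. We may assume $k\le m^{1/6}$, since otherwise the $O(nm)$ algorithm meets the bound. Set
\[
\lambda=\ceil{\log_2n}+1,\qquad b=\frac{1}{16q\lambda\ceil{m^{1/6}}}.
\]
We grow a small set $U$ of \emph{known} components until it contains an accepting path for $Q$, if there is one. Initially only the start state is known.

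The basic operation takes disjoint sets $X_1,\ldots,X_q$ of unknown components. For each \emph{side} $p$, we build an automaton $A_p$ whose accepting paths are those of $A$ whose first unknown component is in $X_p$. It consists of a copy of the known part of $A$, which holds the start state, and a full copy of $A$, which holds the accepting states. The transitions from known states into $X_p$ lead from the first copy to the second. No string is accepted by all of $A_1,\ldots,A_q$, because it would have $a+1$ parses. Hence $\sep$ is $0$ on the start states and $1$ on every tuple of accepting states.

For a state $u$ of $A_p$, let $f(u)$ be the $0/1$ vector of all values of $\sep$ with $u$ in coordinate $p$. It is indexed by the choices of one state from each of the other sides, and so has dimension $m^{O(a)}$.

\subsection{Flows and Potentials}
Consider the balanced binary tree of intervals with root $[0,n]$ and leaves $[t-1,t]$. It has at most $\lambda$ levels. The node $[i,j]$ \emph{covers} the steps $i+1,\ldots,j$ and stands for the substring $Q[i+1,j]$. A \emph{refinement} is a subtree $T$ that contains the root and in which every node has zero or two children.

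\paragraph*{Moves}
A \emph{move} of side $p$ on a node $I$ is a pair $(u,v)$ of states of $A_p$, called its tail and head. It is \emph{local} if $u$ and $v$ lie in the same copy of a component and are joined by a path matching the substring of $I$. Such a path stays in the component. We can thus compute the local moves of a component on $I$ in $\Ot(k^3|I|)$ time.

Fix a set $S$ of components and a refinement $T$. Two kinds of moves are \emph{allowed} on the nodes of $T$.
\begin{itemize}
\item A \emph{real move} is a local move of a component in $U\cup S$, or any transition labeled $Q[t]$ on a node $[t-1,t]$.
\item A \emph{guess} is a move on a leaf $I$ of $T$ with $|I|\ge2$ that satisfies~\eqref{eq:monotone} together with every choice of one real move on $I$ from each of the other sides.
\end{itemize}
Being real does not depend on $T$. Note that on a leaf of $T$, the endpoints of \emph{every} path that matches the substring form an allowed move.

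\paragraph*{Flows}
A \emph{flow} of side $p$ consists of nonnegative weights on its allowed moves and a probability distribution on its accepting states. For an endpoint $t$ of a node of $T$, let $\vin_t(u)$ be the weight of the moves that end at $t$ with head $u$. Let $\vout_t(u)$ be the weight of the moves that start at $t$ with tail $u$. At the two ends, $\vin_0$ is unit mass on the start state and $\vout_n$ is the given distribution. We require $\sum_u\vin_t(u)=\sum_u\vout_t(u)$ for all $t$. Consequently, the moves covering any one step have total weight $1$. The \emph{cost} of the flow is
\[
b\cdot(\text{total weight of the moves})+\sum_t\Bigl\lVert\sum_u\bigl(\vout_t(u)-\vin_t(u)\bigr)f(u)\Bigr\rVert_\infty .
\]
We call the $t$th term of the sum the \emph{jump} at $t$. A flow is \emph{cheap} if its cost is less than $1/(2q)$.

\paragraph*{Potentials}
Consider functions $g_t(u)=\langle\beta_t,f(u)\rangle+c_t$ with $\norm{\beta_t}_1\le1$, one for each endpoint $t$. The \emph{gain} of a move $(u,v)$ on $[i,j]$ is $g_j(v)-g_i(u)$. The functions form a \emph{potential} for side $p$ if
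\begin{itemize}
\item[(i)] every allowed move has gain at most $b$, and
\item[(ii)] $g_n(v)-g_0(u)\ge1/(2q)$ for the start state $u$ and every accepting state $v$.
\end{itemize}

\begin{lemma}\label{lem:duality}
In time polynomial in $|T|$, $\lambda$, and $m^a$, we can find a cheap flow or a potential for side $p$.
\end{lemma}
\begin{proof}
Minimizing the cost is a linear program. Write each jump as a maximum of inner products over $\norm{\beta_t}_1\le1$, and let $c_t$ be the multiplier of the constraint at $t$. In the Lagrangian, the weight of a move has coefficient $b$ minus its gain. The remaining terms are $\sum_v\vout_n(v)g_n(v)-g_0(u)$, where $u$ is the start state. The dual program therefore maximizes $\min_vg_n(v)-g_0(u)$, over accepting $v$, subject to~(i). It is feasible, as we may take all $g_t=0$. If there is no cheap flow, its value is at least $1/(2q)$ or it is unbounded.
\end{proof}

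\subsection{Computing a Potential}

\paragraph*{Step 1: Sample}
Let $S$ consist of $\Ot(b^{-5})$ components, drawn uniformly and independently. Compute their local moves on all nodes of the full interval tree. This takes $\Ot(nk^3m^{5/6})$ time.

\paragraph*{Step 2: Refine}
Start with $T$ equal to the root. In each iteration, apply Lemma~\ref{lem:duality} to all sides, and stop if some side has a potential. Otherwise each side $p$ has a cheap flow. Let $\gamma_p(I)\le1$ be the weight of its guesses on the leaf $I$, and call $I$ \emph{heavy} for $p$ if $\gamma_p(I)\ge b/(2q)$. Split every leaf that is heavy for some side, and repeat.

\begin{lemma}\label{lem:refine}
Step 2 stops within $qB$ iterations, where $B=2q\lambda/b$. The final refinement has $\Ot(b^{-3})$ nodes.
\end{lemma}
\begin{proof}
A cheap flow has total weight less than $1/(2qb)$, and hence at most $b^{-2}$ heavy leaves. So the second claim follows from the first. Suppose that $qB$ iterations pass without a potential, and divide them into $q$ consecutive blocks of $B$.

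\emph{Choosing flows.} For $p=q,q-1,\ldots,1$ we choose the flow of side $p$ from one iteration of block $p$. Let $w_p(I)$ be the total weight, in the flows already chosen for sides $p+1,\ldots,q$, of the moves on nodes contained in $I$. These flows have total weight at most $1/(2b)$. The sum of $w_p(I)$ over all nodes is therefore at most $\lambda/(2b)$. A node is heavy in at most one iteration. Thus in some iteration of block $p$, the sum of $w_p(I)$ over the leaves heavy for $p$ is at most $\lambda/(2bB)=1/(4q)$. We choose this iteration. Its other leaves cover disjoint sets of steps and have $\gamma_p(I)<b/(2q)$, so
\begin{equation}\label{eq:overlap}
\sum_I\gamma_p(I)\,w_p(I)\le\frac1{4q}+\frac{b}{2q}\cdot\frac1{2b}=\frac1{2q}.
\end{equation}

\emph{Tracking separation.} Give each move on $[i,j]$ a state at each of the times $i,\ldots,j$. For a real move we follow a matching path. For a guess we use any sequence from its tail to its head. Let each side independently draw a move covering step $t$ according to its flow, and let $\Psi_t^-$ be the expected value of $\sep$ on their states at time $t$. Define $\Psi_t^+$ in the same way from the moves covering step $t+1$. At the ends we use $\vin_0$ and $\vout_n$, so that $\Psi_0^-=0$ and $\Psi_n^+=1$.

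In passing from $\Psi_t^-$ to $\Psi_t^+$, the state distribution of a side changes by its vector $\vout_t-\vin_t$. Changing one side at a time shows that $\Psi_t^+-\Psi_t^-$ is at most the sum of the $q$ jumps at $t$. All jumps together are less than $1/2$. Hence
\begin{equation}\label{eq:steps}
\sum_{t=1}^n(\Psi_t^--\Psi_{t-1}^+)>\frac12 .
\end{equation}

\emph{Bounding the same sum from above.} Consider a tuple of moves, one per side, that cover a common step. Their nodes are nested. Its contribution to~\eqref{eq:steps} telescopes to the product of its weights times the change of $\sep$ across the smallest node, and this change is at most $1$. Designate a move on the smallest node as the \emph{inner} move. In case of ties prefer guesses, and then larger sides.

If all other moves are real, the change is at most $0$. For a real inner move this is~\eqref{eq:monotone}. For an inner guess it follows from the definition of guesses, since the other moves restrict to real moves on its node.

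Otherwise some side $p$, different from the inner side $p'$, uses a guess on a leaf $I$ of its refinement. We claim $p<p'$. If $p>p'$, the flow of side $p'$ comes from an earlier refinement, which has no node strictly inside $I$. Then $I$ is the smallest node, and the tie-breaking rule would not have chosen $p'$.

Now fix the guess and the inner move. For each remaining side, the moves whose nodes contain the inner node have total weight at most $1$. So the sum in~\eqref{eq:steps} is at most $\sum_p\sum_I\gamma_p(I)w_p(I)$. By~\eqref{eq:overlap} this is at most $1/2$, a contradiction.
\end{proof}

\subsection{Exposing the Accepting Path}
Let $p$ be the side for which Step 2 found a potential.

\paragraph*{Step 3: Probe}
Select each node of $T$ independently with probability $\min(1,Cb\log(n+m))$, for a large constant $C$. In expectation there are $\Ot(b^{-2})$ selected nodes, of total length $\Ot(bn)$. Redraw until both quantities are at most four times their expectations. This conditions on an event of probability at least $1/2$. Compute the local moves of \emph{all} components on the selected nodes, in $\Ot(bnmk^3)$ time. Return $p$ and the set $Z$ of components that have a local move of gain more than $2b$ on a selected node. By~(i), all components in $Z$ are unknown.

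\paragraph*{The set $Z$ is small}
Let $\norm{\beta}_1\le1$. Sample $J=O(b^{-2}\log(n+m))$ signed unit vectors or zero vectors, each with expectation $\beta$. By Hoeffding's inequality, some outcome has an average $\tilde\beta$ with $|\langle\beta-\tilde\beta,f(u)\rangle|\le b/8$ for all states $u$. A \emph{test} consists of a side, a node $[i,j]$ of the full tree, two such averages $\tilde\beta_i,\tilde\beta_j$, and a threshold. A component \emph{passes} if it has a local move $(u,v)$ on $[i,j]$ for which $\langle\tilde\beta_j,f(v)\rangle-\langle\tilde\beta_i,f(u)\rangle$ exceeds the threshold.

These values are multiples of $1/J$ in $[-2,2]$. There are thus $\exp(\Ot(b^{-2}))$ distinct tests, and they do not depend on $S$. With $\Ot(b^{-5})$ samples, a union bound shows that with high probability every test passed by a $b^3$ fraction of the components is passed by a member of $S$.

Given a node of $T$, replace the two vectors of the potential by their approximations. This changes gains by at most $b/4$. Consider the test that the approximate gain exceeds $3b/2$. No member of $S$ passes it, by~(i), while every component with a gain above $2b$ does. So each selected node contributes $O(b^3m)$ components, and $|Z|=\Ot(bm)=\Ot(m^{5/6})$.

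\paragraph*{The set $Z$ meets the accepting path}
Fix an accepting path $P$ of $A_p$ matching $Q$. It induces a move on every node of $T$. Call a node \emph{steep} if this move has gain more than $2b$. No leaf of $T$ is steep, since there the move is allowed. If there are $\sigma$ steep nodes, the maximal nodes that are not steep partition the steps of $Q$, and there are at most $\sigma+1$ of them. Their gains sum to at least $1/(2q)$ by~(ii). Hence
\[
\sigma\ge\frac1{4qb}-1 .
\]
The path changes component at most $k$ times, so at most $k\lambda$ nodes cover a change. On all other nodes its move is local. Since $k\lambda+1\le1/(8qb)$, at least $1/(8qb)$ steep nodes have a local move. With high probability one of them is selected, and then $Z$ contains a component of $P$.

\medskip
The three steps establish the following lemma.

\begin{lemma}\label{lem:step}
Suppose the local moves of $U$ have been computed, and let $X_1,\ldots,X_q$ be disjoint sets of unknown components. In $\Ot(nk^3m^{5/6}+m^{O(a)})$ time we can compute an index $p$ and a set $Z$ of $\Ot(m^{5/6})$ unknown components. For each fixed accepting path $P$ matching $Q$, with high probability either $P$ visits $Z$ or its first unknown component is not in $X_p$.
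\end{lemma}

\subsection{Computing the Parse}
We run $k$ rounds. A round starts with the set $X$ of all unknown components. While $|X|\ge q$, we split $X$ evenly into $X_1,\ldots,X_q$, apply Lemma~\ref{lem:step}, and remove $X_p$ from $X$. After $O(\log m)$ applications we have $|X|<q$. We then add $X$ and all the returned sets $Z$ to $U$, and compute their local moves on the full tree.

Fix an accepting path $P$ matching $Q$. If $P$ has an unknown component at the start of a round, then its first one either remains in $X$, or is removed by an application whose set $Z$ meets $P$. Either way a new component of $P$ becomes known. After $k$ rounds, $P$ lies within $U$, and $|U|=\Ot(km^{5/6})$.

Finally we simulate $A$ restricted to $U$, store predecessors, and trace back a path. At any time a state is entered from at most $a$ active states, since otherwise extending these paths to acceptance would give a string with $a+1$ parses. The simulation therefore takes $\Ot(nk|U|)$ time. The applications of Lemma~\ref{lem:step} and the local moves of $U$ take $\Ot(nk^4m^{5/6}+m^{O(a)})$ time in total. This proves the first bound of Theorem~\ref{thm:footprint}.

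For the second bound, let $m_0=\mu^\delta$ with $\delta>0$ so small that the term $m_0^{O(a)}$ is $O(\mu)$, and let $c=\delta/48$. Pack the alternatives into $O(m/m_0)$ unions of length $O(m_0)$. Each is $a$-ambiguous with footprint at most $m_0^{1/48}$, and so takes $\Ot(nm_0^{11/12})$ time. The total is $\Ot(nm/\mu^{\delta/12})$.

\section{Listing Accepting Automata}\label{sec:listing}
We now turn to many short strings. Let $L\ge2$ be a power of two. A \emph{layered automaton} has layers $0,\ldots,L$, and its transitions join consecutive layers and are labeled $0$ or $1$. Layer $0$ consists of the start state and layer $L$ of the accepting state. We are given $M$ such automata, and no word of $\{0,1\}^L$ is accepted by more than $a$ of them. Our goal is to list the accepting automata for each of $N$ words in much less than $NM$ time. We assume that every state is on an accepting path, and discard automata that accept nothing.

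\subsection{Making Separation Exact}
For $0\le t\le L$, let
\[
I(t)=\bigl\{2^j\floor{t/2^j},\ 2^j\ceil{t/2^j}\ :\ 0\le j\le\log_2L\bigr\}.
\]
The \emph{signature} at $t$ of an accepting path is the sequence of its states in the layers $I(t)$. An accepting path whose $t$th label is $\xi$ gives an \emph{arc} of step $t$, labeled $\xi$, from its signature at $t-1$ to its signature at $t$. Each automaton has one signature at $0$ and one at $L$.

Let $W\ge L$ bound the number of signatures of any one automaton at any one $t$. If all layers have at most $w\ge2$ states, we may take $W=w^{2\log_2L+2}$. A sequence of states lies on an accepting path exactly when consecutive members are joined by paths. We can thus enumerate the signatures and arcs of an automaton in $W^{O(1)}$ time.

\begin{lemma}\label{lem:exact}
There are symmetric $0/1$ functions $H_t$ on $q$-tuples of signatures at $t$, computable in $W^{O(a)}$ time per value, such that
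\begin{itemize}
\item[(i)] $H_0=0$, and $H_L=1$ exactly when the $q$ automata accept no common word, and
\item[(ii)] for any $q$ arcs of step $t$ with the same label, $H_{t-1}$ on their tails equals $H_t$ on their heads.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $q$ automata, not necessarily distinct. If they accept a common word, put $H_t=0$ for all $t$. Otherwise take an accepting path in each. Along these paths $\sep$ is $0$ in layer $0$ and $1$ in layer $L$. Run a binary search on $[0,L]$ that keeps the left half if $\sep=1$ at the midpoint, and the right half otherwise. It ends at a step $t^*$ where $\sep$ changes from $0$ to $1$. Put $H_t=1$ if $t^*\le t$, and $H_t=0$ otherwise.

While $t$ is strictly inside the search interval, the midpoint belongs to $I(t)$. Once it is not, it is determined whether $t^*\le t$. So $H_t$ depends only on the signatures at $t$. Property~(i) is immediate. By~\eqref{eq:monotone}, the labels at step $t^*$ are not all equal, which gives~(ii).
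\end{proof}

\subsection{Potentials from Least Squares}
Let $n_t\le MW$ be the number of signatures at $t$ over all automata. We regard $H_t$ both as a symmetric $q$-linear form on $\mathbb R^{n_t}$ and as an $n_t\times n_t^{q-1}$ matrix. Norms are Euclidean. Let $0<\theta\le1/2$ be a parameter, and choose $\eta=(\theta/W)^{O(a)}$ such that
\begin{equation}\label{eq:eta}
3qW\sqrt\eta\,(W^2/\theta)^{q/2}\le\theta^q .
\end{equation}

For $1\le t\le L$, let the matrix $F_t$ consist of $D=\Theta(\eta^{-2}\log(n+m))$ columns of $H_t$, drawn uniformly and independently, as in~\cite{FKV2004}. By Hoeffding's inequality, with high probability the matrices $H_tH_t^\top/n_t^{q-1}$ and $F_tF_t^\top/D$ differ by at most $\eta$ in every entry. Then every vector $v$ satisfies $\norm{H_t^\top v}^2\le n_t^{q-1}\bigl(\norm{F_t^\top v}^2/D+\eta n_t\norm v^2\bigr)$. Since $1/D\le\eta$, we get
\begin{equation}\label{eq:sample}
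\norm{H_t^\top v}\le\sqrt\eta\,(MW)^{q/2}\bigl(\norm{F_t^\top v}+\norm v\bigr).
\end{equation}

A vector $z=(z_1,\ldots,z_L)\in\mathbb R^{LD}$ assigns the values $F_tz_t$ to the signatures at $t$. The signatures at $0$ get the value $0$. For an arc $e$, let $\Delta_e$ be the value of its head minus the value of its tail. Let $y=\mathbf 1-F_Lz_L\in\mathbb R^M$. For a word $x$, an \emph{$x$-arc} is an arc of some step $t$ with label $x_t$. The \emph{score} of automaton $i$ is
\[
y_i^2+\sum_{e\text{ an $x$-arc of automaton }i}\Delta_e^2 .
\]
If automaton $i$ accepts $x$, then $y_i$ and the $L$ values $\Delta_e$ along an accepting path sum to $1$. Its score is then at least $1/(L+1)\ge1/(2W)$, for every $z$. The next lemma shows that the average score can nevertheless be made tiny.

\begin{lemma}\label{lem:score}
Assume~\eqref{eq:sample} and $M\ge q^2\theta^{-2q}$. For any word $x$, let $z$ minimize
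\[
\norm y^2+\theta^{-1}\sum_{x\text{-arcs }e}\Delta_e^2+\norm z^2 .
\]
Then $\norm z^2\le M$, and the scores sum to at most $3\theta M$.
\end{lemma}
\begin{proof}
Comparing with $z=0$ gives $\norm y^2\le M$, $\norm z^2\le M$, and $\sum_e\Delta_e^2\le\theta M$. It remains to show $\norm y^2\le2\theta M$.

Give each $x$-arc the signed weight $\alpha_e=\Delta_e/\theta$, so that $\norm\alpha^2\le M/\theta$. Let $\vin_t$ and $\vout_t$ be the vectors of total weight entering and leaving the signatures at $t$, and put $\vout_L=y$. A signature has at most $W$ entering and $W$ leaving $x$-arcs. All these vectors therefore have norm at most $\rho=\sqrt{MW/\theta}$. Setting the gradient with respect to $z_t$ to zero gives
\[
F_t^\top(\vout_t-\vin_t)=z_t\qquad(1\le t\le L).
\]
By~\eqref{eq:sample}, $\norm{H_t^\top(\vout_t-\vin_t)}\le3\sqrt\eta\,(MW)^{q/2}\rho$.

Write $H_t[v]=H_t(v,\ldots,v)$. Replacing one argument at a time and using symmetry, we obtain
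\[
\bigl|H_t[\vout_t]-H_t[\vin_t]\bigr|\le3q\sqrt\eta\,(MW)^{q/2}\rho^q=3q\sqrt\eta\,(W^2/\theta)^{q/2}M^q .
\]
All $x$-arcs of step $t$ have the same label, so $H_t[\vin_t]=H_{t-1}[\vout_{t-1}]$ by Lemma~\ref{lem:exact}(ii). Since $H_0=0$ and $L\le W$, summing over $t$ and applying~\eqref{eq:eta} gives $|H_L[y]|\le(\theta M)^q$.

We have $H_L=1$ on every tuple of distinct automata, so $H_L=0$ on at most $q^2M^{q-1}$ tuples. By the Cauchy--Schwarz inequality and the assumption on $M$,
\[
\Bigl|\Bigl(\sum_iy_i\Bigr)^q-H_L[y]\Bigr|\le qM^{(q-1)/2}\norm y^q\le qM^{q-1/2}\le(\theta M)^q .
\]
Hence $|\sum_iy_i|\le2\theta M$. Finally, the objective is stationary under scaling of $z$, which gives $\langle y,F_Lz_L\rangle=\theta^{-1}\sum_e\Delta_e^2+\norm z^2\ge0$. It follows that $\norm y^2\le\langle y,y+F_Lz_L\rangle=\sum_iy_i\le2\theta M$.
\end{proof}

\subsection{Finding the High Scores}
Let the integer $G\ge1$ be the desired speedup, and set $\theta=1/(G^2W^4)$. We can simulate one automaton on one word in $O(W^3)$ time. If $M<q^2\theta^{-2q}$, we do so for all pairs, in $N(GW)^{O(a)}$ time. Otherwise we proceed as follows.

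\paragraph*{Step 1: Solve}
Compute the matrices $F_t$. The quadratic form $\sum_e\Delta_e^2$ is a sum of $L$ forms in $z$, and the $t$th depends on $x$ only through $x_t$. Precompute these $2L$ forms and the coefficients of $\norm y^2$, in $\Ot(M(GW)^{O(a)})$ time. For each word, the minimizer $z$ is now the solution of a linear system of dimension $LD$. We solve it exactly in $\Ot((GW)^{O(a)})$ time.

Round $z$ to $O(\log(n+m))$ bits. Each score is a sum of $O(W^3)$ squares of affine functions with $O(D)$ coefficients in $\{0,\pm1\}$. We can thus round so that the total score stays $O(\theta M)$.

\paragraph*{Step 2: Estimate}
Partition the automata into $\ceil{M/G}$ groups of size at most $G$. Give a random sign to each automaton and to each arc. For a group and a word $x$, let $Y$ be the signed sum of the values $y_i$ and the values $\Delta_e$ of the $x$-arcs in the group. The expectation of $Y^2$ is the total score of the group, and its variance is at most twice the square of that score. A median of means over $O(\log(n+m))$ choices of signs therefore estimates all group scores within a factor $2$, with high probability~\cite{AMS1999}.

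An arc of step $t$ enters $Y$ with the factor $x_t$ or $1-x_t$. So $Y$ is the inner product of $(1,x_1,\ldots,x_L)\otimes(1,z)$, which depends only on the word, with a vector that depends only on the group and the signs. The dimension is $(L+1)(LD+1)$. By~\eqref{eq:mm}, we obtain all values $Y$ in $\Ot(NM/G+(N+M)(GW)^{O(a)})$ time.

\paragraph*{Step 3: Verify}
For each word, simulate the automata in every group whose estimate is at least $1/(4W)$. These include all accepting automata. Each such group has score at least $1/(8W)$, so there are $O(\theta MW)$ of them. The time per word is $O(\theta MW\cdot G\cdot W^3)=O(M/G)$.

\medskip
Together, the steps give the following bound.

\begin{lemma}\label{lem:listing}
Let $N,M,G,W\le(n+m)^{O(1)}$. Consider $M$ layered automata with signature bound $W$, of which at most $a$ accept any one word. We can list the accepting automata for $N$ given words in $\Ot\bigl(NM/G+(N+M)(GW)^{O(a)}\bigr)$ time.
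\end{lemma}

\section{Parsing with Short Matches}\label{sec:short}
Call a list of subexpressions of $R$ a \emph{dictionary} if no nonempty string matches more than $a$ of them. The children of a union in an $a$-ambiguous expression form a dictionary. Indeed, if we fix a parse of the context, different children matching the same nonempty string give different parses of one string.

\begin{lemma}\label{lem:dictionary}
Let $s\ge2$ and $h\ge\max(2,\log\mu)$. For a dictionary of $M$ expressions of length at most $s$, we can list all matches with nonempty substrings of $Q$ of length at most $h$ in time
\[
\Ot\bigl(hnM/G+h(n+M)(GW)^{O(a)}\bigr),
\]
where $W=s^{O(\log h)}$. For class strings we may take $W=O(s+h\log\mu)$.
\end{lemma}
\begin{proof}
Delete the transitions whose character does not occur in $Q$, and identify all characters of $Q$ that do not occur in $R$. At most $\mu+1$ characters remain. Encode them with $\ell=O(\log\mu)$ bits each, where $\ell$ is a power of two.

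We treat each substring length $j\le h$ separately. The words are the encoded substrings of length $j$, padded with zeros to a power of two $L=O(h\ell)$. For each expression, unroll Thompson's automaton $j$ times and remove the $\epsilon$-transitions. Use one chain of $\ell$ bit transitions for each copy of an original character transition, and append a chain for the padding. The result accepts exactly the padded encodings of the matching strings of length $j$. It has $O(s)$ states per layer, so $W=s^{O(\log h)}$.

For a class string, we use a single state in each layer divisible by $\ell$. The layers of $I(t)$ that are not divisible by $\ell$ lie within the code of one character. A signature is thus determined by one chain, and $W=\max(s,L)$ suffices. In both cases the bound follows from Lemma~\ref{lem:listing}.
\end{proof}

\subsection{Tokenizing Expressions}
Let $R=(S_1|\cdots|S_M)^*$ be as in Theorem~\ref{thm:tokens}. We may assume that $\mu$ exceeds any fixed constant. Let $G=\ceil{\mu^\delta}$, with $0<\delta\le1/2$ so small that $(GW)^{O(a)}=O(\sqrt\mu)$ whenever $W=O(\mu^\delta)$. Note that $n+m\le2nm/\mu$. For such $W$ and for $h\le\mu^{\delta/2}$, Lemma~\ref{lem:dictionary} therefore takes $\Ot(nm/\mu^{\delta/2})$ time. We find all matches of the $S_i$ in three parts.

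\paragraph*{Short star-free expressions}
These match only strings of length at most $s=2^{c\sqrt{\log\mu}}$. With $h=s$ we get $W=\mu^{O(c^2)}$, which is $O(\mu^\delta)$ for small $c$.

\paragraph*{Short class strings}
For class strings of length at most $\mu^{\delta/2}$, we take $s=h=\mu^{\delta/2}$. Again $W=O(\mu^\delta)$.

\paragraph*{Long class strings}
A class string of length $s>\mu^{\delta/2}$ is handled on its own by Abrahamson's method~\cite{Abrahamson1987}, which counts the satisfied classes at every alignment. At most $\sqrt s$ characters occur in more than $\sqrt s$ classes, and we use one convolution for each of them. Each other character of $Q$ increments at most $\sqrt s$ counters. This takes $\Ot(n\sqrt s+s)$ time, which sums to $\Ot(nm/\mu^{\delta/4})$.

\medskip
Now form the graph on $0,\ldots,n$ with an edge from $i$ to $j$ for every match with $Q[i+1,j]$. The string $Q$ matches $R$ exactly when there is a path from $0$ to $n$. We parse each piece of such a path separately. For a class string this takes one lookup per character, and for the short star-free expressions it takes $O(n\mu^{\delta/2})$ time in total. This proves Theorem~\ref{thm:tokens}.

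\subsection{Expressions of Bounded Depth}
Let $R$ have depth $d$. Put $\kappa=C\log h$ and $\tau_i=\mu^{\kappa^{i-d}}$ for $0\le i\le d$, so that $\tau_i=\tau_{i-1}^\kappa$ and $\tau_d=\mu$. Let $G=\floor{\tau_0}$. We may assume $G\ge2$, since otherwise direct simulation meets the bound. A node at distance $d-i$ from the root has \emph{level} $i$. It is \emph{large} if its subexpression has length at least $\tau_i$, and \emph{small} otherwise. The root is large and all leaves are small.

We work bottom-up through the large nodes whose ancestors are all large. For each, we compute its matches with substrings of length at most $h$. Consider such a node, of level $i$ and length $m'\ge\tau_i$. It has at most $m'/\tau_{i-1}\le m'/G$ large children, whose matches are already known. For a dictionary of small children, Lemma~\ref{lem:dictionary} has $W=\tau_{i-1}^{O(\log h)}$. If $C$ is large enough, then $(GW)^{O(a)}\le\tau_i/G$. Since $\tau_i\le\min(n,m')$, the lemma takes $\Ot(hnm'/G)$ time. A single small child can be simulated from all positions within the same bound. There are three cases.

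\paragraph*{Union}
The small children form one dictionary. We merge their matches with those of the large children.

\paragraph*{Star}
We obtain the matches of the only child and close them under concatenation, in $nh^{O(1)}$ time.

\paragraph*{Concatenation}
If more than $h$ children reject the empty string, there are no matches. Otherwise we compute the matches of these children directly, unless they are large. They divide the remaining children into at most $h+1$ runs. The small children in one run form a dictionary, because one of them can match a nonempty string while the rest of the run matches $\epsilon$. We apply Lemma~\ref{lem:dictionary} to each run.

Within a window of length $h$, only $h^{O(1)}+m'/G$ children match a nonempty substring or reject the empty string. All other children can be skipped. A dynamic program over the former, from left to right, finds the matches that start at the beginning of the window.

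\medskip
Each case takes $\Ot(h^{O(1)}nm'/G)$ time. The nodes of one level have total length at most $m$, so the total is $\Ot(h^{O(1)}nm/G)$. To produce parses, we store with each match its division among the children, and follow these divisions down to small nodes. There we parse directly, in $O(h\tau_{d-1})=O(hm/G)$ time for each of the at most $nh$ matches of $R$. This proves Theorem~\ref{thm:depth}.

Two obstacles stand between these results and arbitrary unambiguous expressions. Section~\ref{sec:footprint} needs the accepting path to spend long stretches inside small components. Section~\ref{sec:listing} pays for the quasi-polynomial number of signatures in Lemma~\ref{lem:exact}. We do not know how to remove either restriction.

\end{document}
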